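\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\St}{\textup{Stab}^{\dagger}}
\newcommand{\Db}{\textup{D}^{\textup{b}}}
\newcommand{\Hal}{H^*_{\textup{alg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Wall-crossing by counting stable factors]{WALL-CROSSING ON GENERIC ENRIQUES SURFACES BY COUNTING STABLE FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

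\begin{abstract}
We give a short proof of Beckmann's theorem that the birational type of a moduli space of stable objects on a generic Enriques surface does not depend on the stability condition. A very general object lies on no rational curve, and we deduce that its stable factors on a wall determine it up to finitely many choices. At a well chosen point of the wall, a parameter count then yields the birational map. Neither wall-crossing for K3 surfaces nor Chow groups are used.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:in}

A moduli space $M_\sigma(v)$ of Bridgeland stable objects changes when $\sigma$ crosses a wall. A wall may destabilize all objects at once, so it is not obvious that even the birational type survives. Bayer and Macr\`i \cite{BM-MMP} proved that it does on a K3 surface, by classifying the walls. Building on their classification, Beckmann \cite{Beckmann} obtained the same conclusion for a generic Enriques surface $Y$, with K3 cover $\pi\colon\widetilde Y\to Y$.

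This note proves Beckmann's theorem directly. The starting point is that the general object of a non-uniruled moduli space has no more moduli than its Jordan--H\"older factors.

\begin{prop}[see Proposition \ref{prop:count}]
Let $W$ be a non-uniruled component of a smooth projective moduli space $M_\sigma(v)$ of stable objects. Suppose that its objects are semistable for a second stability condition $\sigma_0$, and that the $\sigma_0$-stable factors of a general one have classes $s_0,\dots,s_m$. Then
\[
\dim W\le\dim N(s_0)+\dots+\dim N(s_m),
\]
where $N(s)$ is the moduli space of $\sigma_0$-stable objects of class $s$.
\end{prop}

Up to isomorphism, $M_\sigma(v)$ depends only on the central charge of $\sigma$. This allows us to cross each wall at a point where $(v,s_j)\ge0$ for all $j$. There the Hodge index inequality gives $\dim N(s_j)\le(v,s_j)$ for the factors of a strictly semistable object, with one exception. Without the exception, the proposition would read $v^2+1\le v^2$. So either the general object stays stable on the wall, or the exception occurs. In the second case the factors look like those of the ideal sheaf of a set of distinct points, and the stable objects on both sides can be written down. We obtain the following.

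\begin{thm}[{\cite[Thm.\ 1.2]{Beckmann}}, see Theorem \ref{thm:main}]
\label{thm:intro}
Let $Y$ be a generic Enriques surface, and let $v\in\Hal(Y,\Z)$ have primitive pullback $\pi^*(v)$. If $\sigma,\tau\in\St(Y)$ are generic, then $M_\sigma(v)$ is birational to $M_\tau(v)$. The same holds with fixed determinant.
\end{thm}

Apart from the foundations of the subject, we quote two results. One is the description of $\St(Y)$ as a covering space (Theorem \ref{thm:cover}). The other is that $M_\sigma(v)$ exists as a projective $K$-trivial manifold (Theorem \ref{thm:nuer}). Neither compares the two sides of a wall.

\subsection*{Relation to other work}
The proof in \cite{Beckmann} goes through the wall types of \cite[Thm.\ 5.7]{BM-MMP} and checks that each birational map commutes with the covering involution. It then restricts the map to the fixed locus, using Bloch's conjecture for $Y$ and a theorem of Marian and Zhao \cite{MZ} on zero-cycles. Nuer and Yoshioka \cite{NY} classify the walls on an arbitrary Enriques surface by estimating the dimensions of Harder--Narasimhan strata. Their results go far beyond Theorem \ref{thm:intro}, and we do not recover them. The gain here is that no classification of walls is proved or quoted, on either surface.

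Several of our ingredients have precedents. The idea of exploiting non-uniruledness is taken from \cite[Prop.\ 2.3]{Beckmann}, where it is combined with constant cycle subvarieties. The condition $(v,s_j)\ge0$ is the minimality condition of \cite[Sec.\ 6]{BM-MMP} and \cite[Sec.\ 6]{NY}, where it is reached by reflecting $v$. The exceptional case is their Hilbert--Chow wall. Central charges spanned by $v$ and a class in $v^\perp$ are used in \cite[Sec.\ 10]{BM-MMP}, and the remark that only the central charge matters can be found in \cite[Sec.\ 5.3]{Charles}. Motion along a wall is used for another purpose in \cite{NTT}. Stratifying modules by their semisimple layers is standard in representation theory, see \cite{BHT}, and Lemma \ref{lem:layers} is a relative of Crawley-Boevey's study of top-types \cite[Sec.\ 6]{CB}.

\subsection*{Notations and conventions}
The ground field is $\C$ and varieties are irreducible. The Enriques surface $Y$ is always \emph{generic}, meaning that $\widetilde Y$ has Picard number $10$. The covering involution $\iota$ then acts trivially on $\Hal(\widetilde Y,\Z)$. The \emph{class} of an object is its Mukai vector in $\Lambda=\Hal(Y,\Z)$. The pairing $(v(E),v(F))=-\chi(E,F)$ on $\Lambda$ has signature $(2,10)$.

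All stability conditions lie in the distinguished component $\St(Y)$ of \cite{MMS}. They are induced by $\iota^*$-invariant stability conditions on $\widetilde Y$ and are invariant under $-\otimes\omega_Y$. Being stable of a given phase is an open condition in families. The stable objects of given class and phase are bounded, and their coarse moduli space is an algebraic space of finite type \cite{Toda,Nuer}. Two possibly reducible spaces are \emph{birational} if they have isomorphic dense open subsets.

\section{Socle Layers and Rational Curves}
\label{sec:socle}

Fix $\sigma_0\in\St(Y)$ and let $\cA\subset\Db(Y)$ be the category of $\sigma_0$-semistable objects of phase $0$. It is abelian of finite length, and it is closed under extensions and under $-\otimes\omega_Y$. Its simple objects are the stable ones, and $N(s)$ denotes the moduli space of those of class $s$. The \emph{factors} of an object are its Jordan--H\"older factors in $\cA$, with multiplicity. For $E,F\in\cA$, the vanishing of negative Ext groups and Serre duality give
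\begin{equation}
\label{eq:serre}
\Ext^2(E,F)\cong\Hom(F\otimes\omega_Y,E)^\vee,\qquad \Ext^n(E,F)=0\ \text{ for } n\ne0,1,2.
\end{equation}

\begin{definition}
The \emph{socle} of $E\in\cA$ is its largest semisimple subobject $A_1$. The \emph{layers} $A_1,A_2,\dots$ of $E$ are $A_1$ followed by the layers of $E/A_1$.
\end{definition}

Objects with given factors have only finitely many possible sequences of layers.

\begin{lem}
\label{lem:layers}
Suppose that $E_0,E_1\in\cA$ have the same layers. Then there are an open subset $V\subset\mathbb{A}^1$ containing $0,1$ and a family $\mathcal{E}\in\Db(V\times Y)$ of objects of $\cA$ with these layers, such that $\mathcal{E}_0\cong E_0$ and $\mathcal{E}_1\cong E_1$.
\end{lem}

\begin{proof}
We use induction on the number of nonzero layers $A_j$, starting from the zero object. Let $\mathcal{Q}$ be such a family over $V$ joining $E_0/A_1$ to $E_1/A_1$. Since $A_1\otimes\omega_Y$ is semisimple and every $\mathcal{Q}_t$ has socle $A_2$, the dimension of
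\[
\Ext^2(\mathcal{Q}_t,A_1)^\vee\cong\Hom(A_1\otimes\omega_Y,\mathcal{Q}_t)=\Hom(A_1\otimes\omega_Y,A_2)
\]
is independent of $t$. The higher Ext groups vanish. Hence the relative $\Ext^2$ is locally free and the relative $\Ext^1$ commutes with base change. As $V$ is affine, the restriction map
\[
\Ext^1(\mathcal{Q},\mathcal{O}_V\boxtimes A_1)\longrightarrow\Ext^1(\mathcal{Q}_0,A_1)\oplus\Ext^1(\mathcal{Q}_1,A_1)
\]
is therefore surjective. Lifting the extension classes of $E_0$ and $E_1$ gives a triangle $\mathcal{O}_V\boxtimes A_1\to\mathcal{E}\to\mathcal{Q}$ with $\mathcal{E}_0\cong E_0$ and $\mathcal{E}_1\cong E_1$.

Put $A=\bigoplus_jA_j$. The socle of $\mathcal{E}_t$ contains $A_1$, and it equals $A_1$ exactly when $\dim\Hom(A,\mathcal{E}_t)\le\dim\Hom(A,A_1)$. This is an open condition which holds at $0$ and $1$, so it remains to shrink $V$.
\end{proof}

\begin{prop}
\label{prop:count}
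Let $W$ be a connected component of a moduli space of $\sigma$-stable objects, for some $\sigma\in\St(Y)$. Assume that $W$ is a non-uniruled projective variety whose objects lie in $\cA$. Then there are a smooth variety $B$, a dominant quasi-finite morphism $f\colon B\to W$, and families $\mathcal{S}_0,\dots,\mathcal{S}_m$ over $B$ whose fibers at each $b$ are the factors of $f(b)$. If $s_j$ denotes the class of the fibers of $\mathcal{S}_j$, the induced morphism
\[
g\colon B\longrightarrow N(s_0)\times\dots\times N(s_m)
\]
is generically finite onto its image.
\end{prop}

\begin{proof}
The objects of $\cA$, together with a Jordan--H\"older filtration, are parametrized by countably many varieties. This follows by induction on the length: stratify the base so that the Ext groups have constant dimension, and take the universal extension over the total space of the relative $\Ext^1$. In each of these varieties the objects of $W$ form an open subset. Since $\C$ is uncountable, one of these open subsets dominates $W$. A suitable locally closed subvariety of it is the required $B$.

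As $W$ is not uniruled, its rational curves lie in a countable union $D$ of proper closed subsets. By Lemma \ref{lem:layers} and openness of $\sigma$-stability, two distinct points of $W$ with the same layers lie on a rational curve in $W$. Hence only finitely many points of $W\setminus D$ have any given factors.

Choose $b\in B$ with $f(b)\notin D$. If $g$ were not generically finite, it would contract an irreducible curve through $b$. The image of this curve under $f$ would contain uncountably many points of $W\setminus D$, all with the same factors. This is a contradiction.
\end{proof}

\section{Review: The Stability Manifold and Moduli Spaces}
\label{sec:review}

\subsection{The stability manifold}
We identify the central charge $Z_\sigma$ with the vector $\Omega\in\Lambda_\C$ such that $Z_\sigma=(\Omega,-)$. The vectors whose real and imaginary parts span a positive definite plane form an open set with two components. Let $\cP^+$ be the one containing $\exp(ih)$ for $h$ ample. A \emph{root} is a class $\delta\in\Lambda$ with $\delta^2=-1$, and $\cP_0^+\subset\cP^+$ is the set of vectors orthogonal to no root.

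An exceptional object $F$ defines an autoequivalence $R_F$, which sends $E$ to the cone of
\[
\big(\RHom(F,E)\otimes F\big)\oplus\big(\RHom(F\otimes\omega_Y,E)\otimes F\otimes\omega_Y\big)\longrightarrow E.
\]
Let $G$ be the group generated by the squares $R_F^2$ and the shift $[2]$.

\begin{thm}[Bridgeland; Macr\`i, Mehrotra, Stellari]
\label{thm:cover}
The central charge defines a covering map $\St(Y)\to\cP_0^+$, and $G$ acts transitively on its fibers.
\end{thm}

See \cite[Thm.\ 1.1, Sec.\ 13]{Bridgeland}, \cite[Cor.\ 3.8]{MMS} and \cite[Sec.\ 3.2]{NY}. The last reference states that the translates of the closure of the geometric chamber under the $R_F^2$ and their products and inverses cover $\St(Y)$; a generic $Y$ has no $(-2)$-curves or spherical objects to contribute other generators. This gives our formulation, since geometric stability conditions with equal central charge differ by an even shift.

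On the Grothendieck group, $R_F$ acts as $x\mapsto x-\chi(F,x)([F]+[F\otimes\omega_Y])$. This is an involution, because $\chi(F,F)=\chi(F,F\otimes\omega_Y)=1$. So $G$ preserves both classes and determinants.

For primitive $v$, a stability condition is \emph{generic} if all semistable objects of class $v$ are stable. The generic locus is open. Its components are the \emph{chambers}, and on each of them the set of stable objects of class $v$ is constant. We also use the standard description of stability near a wall, cf.\ \cite[Sec.\ 9]{Bridgeland}.

\begin{lem}
\label{lem:local}
Suppose that $Z_{\sigma_0}(v)\in\R_{>0}$. Let $\sigma$ be sufficiently close to $\sigma_0$, with $Z_\sigma(v)\in\R_{>0}$. An object $E$ of class $v$ is $\sigma$-stable of phase $0$ if and only if $E\in\cA$ and $\operatorname{Im}Z_\sigma(F)<0$ for all subobjects $0\ne F\subsetneq E$ in $\cA$.
\end{lem}

\begin{proof}
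By the support property, $\sigma_0$-semistable objects of bounded mass have finitely many classes. So an object of bounded mass whose $\sigma_0$-phases are close enough to $0$ lies in $\cA$. For $\sigma$ near $\sigma_0$, this applies to the $\sigma$-stable objects of class $v$ and phase $0$, and to the $\sigma$-stable factors of any $E\in\cA$ of class $v$. Hence the filtration of such an $E$ by $\sigma$-stable factors is a filtration in $\cA$, and its $\sigma$-stability can be tested there.
\end{proof}

\subsection{Moduli spaces and their dimensions}
We write $M_\sigma(v,L)\subset M_\sigma(v)$ for the open and closed locus of objects with determinant $L$. Here $L$ is one of the two line bundles whose numerical class is $c_1(v)$.

\begin{thm}[{Nuer \cite[Thm.\ 1.1, Secs.\ 5--8]{Nuer}}]
\label{thm:nuer}
Let $\pi^*(v)$ be primitive and $\sigma$ generic. Then $M_\sigma(v)$ is non-empty exactly when $v^2\ge-1$. It is smooth and projective of pure dimension $v^2+1$, with numerically trivial canonical class.
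\end{thm}

In particular, no component of $M_\sigma(v)$ is uniruled. For the spaces $N(s)$, with $\sigma_0$ arbitrary, an upper bound suffices. For sheaves it goes back to Kim \cite{Kim}.

\begin{lem}
\label{lem:dim}
Suppose that $N(s)\ne\emptyset$. Then $s^2\ge-1$. Moreover $\dim N(s)\le s^2+1$, unless $s^2=0$ and $\pi^*(s)$ is divisible by $2$. In that case $\dim N(s)\le2$.
\end{lem}

\begin{proof}
Let $S\in N(s)$. If $S\not\cong S\otimes\omega_Y$, then the tangent space $\Ext^1(S,S)$ has dimension $s^2+1$ by \eqref{eq:serre}.

If $S\cong S\otimes\omega_Y$, it has dimension $s^2+2$, and $S\cong\pi_*S'$ for some $S'$ by \cite[Prop.\ 2.5]{BrMa}. The object $S'$ is semistable, being a summand of $\pi^*S\cong S'\oplus\iota^*S'$, and it is stable because $\pi_*S'$ is. Its class $s'$ satisfies $\pi^*(s)=2s'$. So $s^2=2s'^2$ is divisible by $4$, and hence $s^2\ge0$. These objects depend on at most $\dim\Ext^1(S',S')=s^2/2+2$ parameters. This number is at most $s^2+1$ unless $s^2=0$.
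\end{proof}

\section{Wall-crossing on Generic Enriques Surfaces}
\label{sec:main}

Fix $v$ with $\pi^*(v)$ primitive, and fix a determinant $L$. Until Theorem \ref{thm:main} we assume that $v^2\ge0$.

\subsection{Choosing where to cross a wall}
The orthogonal complement of a positive plane in $\Lambda_\R$ is negative definite, so $(\Omega,v)\ne0$ for all $\Omega\in\cP^+$. Rotation therefore retracts $\cP^+$ onto
\[
Q=\{\beta+i\alpha\in\cP^+\mid(\alpha,v)=0,\ (\beta,v)>0\}.
\]
Thus the imaginary parts $\alpha$ occurring in $Q$ form a connected open subset $C$ of $v^\perp\subset\Lambda_\R$. For $\alpha\in C$, the space $\alpha^\perp$ has signature $(1,10)$. Let $K_\alpha$ be the component of $\{x\in\alpha^\perp\mid x^2>0\}$ whose closure contains $v$. The fiber of $Q$ over $\alpha$ is the convex set
\[
Q_\alpha=(K_\alpha+\R\alpha)+i\alpha.
\]
For a stability condition over $Q_\alpha$, all semistable objects of phase $0$ have their class in
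\[
H_\alpha=\Lambda\cap\alpha^\perp.
\]

Let $C_r\subset C$ be the locus where $H_\alpha$ has rank at most $r$. It is the complement in $C$ of countably many linear subspaces of codimension $r$ in $v^\perp$. Hence $C_1$ is dense in $C$, and $C_2$ is connected.

\begin{lem}
\label{lem:alpha}
For $\alpha\in C_1$, all stability conditions $\sigma$ over $Q_\alpha$ are generic, and their moduli spaces $M_\sigma(v,L)$ are isomorphic to a single space $M_\alpha$. For every generic $\sigma\in\St(Y)$, the space $M_\sigma(v,L)$ is isomorphic to some $M_\alpha$.
\end{lem}

\begin{proof}
We have $H_\alpha=\Z v$. So there are no strictly semistable objects of class $v$ over $Q_\alpha$. Also $H_\alpha$ contains no root, so $Q_\alpha\subset\cP^+_0$. By Theorem \ref{thm:cover}, the preimage of $Q_\alpha$ consists of copies of $Q_\alpha$ which are permuted transitively by $G$. Each copy is connected and so lies in one chamber. This proves the first claim.

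For the second, rotate $\sigma$ so that its central charge lies in $Q$. Then perturb it within its chamber so that the imaginary part lies in $C_1$.
\end{proof}

We are thus free to choose the real part $\beta$, and we push it towards $v$.

\begin{lem}
\label{lem:beta}
For every $\alpha_0\in C$ there is $\beta\in K_{\alpha_0}$ such that $\beta+i\alpha_0\in\cP_0^+$ and
\[
(v,s)\ge0\quad\text{for all } s\in H_{\alpha_0}\text{ with } s^2\ge-1\text{ and }(\beta,s)>0.
\]
\end{lem}

\begin{proof}
Choose $\beta_0\in K_{\alpha_0}$ orthogonal to no root of $H_{\alpha_0}$, and put $\beta_t=\beta_0+tv\in K_{\alpha_0}$ for $t\ge0$. Suppose that $0\ne s\in H_{\alpha_0}$ satisfies $s^2\ge-1$ and $(\beta_t,s)=0$. Then $s$ lies in the negative definite space $\{\alpha_0,\beta_t\}^\perp$, so it is a root. The Cauchy--Schwarz inequality for $s$ and the projection of $v$ to this space reads
\[
(v,s)^2\le\frac{(v,\beta_t)^2-v^2\beta_t^2}{\beta_t^2}.
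\]
The numerator is independent of $t$, while $\beta_t^2\to\infty$. Choose $t_0$ so that the right side is less than $1$ for all $t\ge t_0$. For such $t$ we would get $(v,s)=0$ and then $(\beta_0,s)=0$, contrary to the choice of $\beta_0$.

So for every nonzero $s\in H_{\alpha_0}$ with $s^2\ge-1$, the affine function $t\mapsto(\beta_t,s)$ has no zero on $[t_0,\infty)$. If it is positive at $t_0$, its slope $(v,s)$ is non-negative. Hence $\beta=\beta_{t_0}$ has both properties.
\end{proof}

\subsection{The factors of a general object}
Fix $\alpha_0\in C_2$, a class $\beta$ as in Lemma \ref{lem:beta}, and a stability condition $\sigma_0$ over $\beta+i\alpha_0$. Define $\cA$ and $N(s)$ as in Section \ref{sec:socle}. We call $\sigma$ \emph{nearby} if it has central charge $\beta+i\alpha$ with $\alpha\in C_1$ and is close enough to $\sigma_0$ for Lemma \ref{lem:local} to apply.

\begin{definition}
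A \emph{star} is a collection $T,U_1,\dots,U_k$ of simple objects of $\cA$, with $k\ge0$ and with total class $v$, such that
\begin{itemize}
\item the $U_j$ have a common class $u$, with $u^2=0$ and $(v,u)=1$;
\item $\Ext^*(U_j,U_l)=0$ for $j\ne l$.
\end{itemize}
\end{definition}

For $k=0$ both conditions are empty, and a star is just a $\sigma_0$-stable object of class $v$. The model for $k>0$ is $\mathcal{O}_Y,\mathcal{O}_{y_1}[-1],\dots,\mathcal{O}_{y_k}[-1]$ with distinct points $y_j$.

\begin{prop}
\label{prop:star}
Let $\sigma$ be nearby, let $W$ be a component of $M_\sigma(v)$, and take $f\colon B\to W$ as in Proposition \ref{prop:count}. After shrinking $B$, the factors of every $f(b)$ form a star.
\end{prop}

\begin{proof}
Proposition \ref{prop:count} applies by Lemma \ref{lem:local} and Theorem \ref{thm:nuer}, and it gives
\begin{equation}
\label{eq:count}
v^2+1\le\sum_{j=0}^m\dim N(s_j).
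\end{equation}
There is nothing to prove if $m=0$, so let $m\ge1$.

By Lemmas \ref{lem:dim} and \ref{lem:beta}, the numbers $(v,s_j)$ are non-negative. Their sum is $v^2$, so each is at most $v^2$. We claim that
\begin{equation}
\label{eq:hodge}
s_j^2+1\le(v,s_j).
\end{equation}
This is clear if $s_j^2=-1$, so let $s_j^2\ge0$. The classes $s_j$ and $v$ are not proportional, since $v$ is primitive and $0<(\beta,s_j)<(\beta,v)$. The Hodge index inequality in $\alpha_0^\perp$ gives
\[
(v,s_j)^2>v^2s_j^2\ge(v,s_j)\,s_j^2,
\]
and \eqref{eq:hodge} follows.

Since $\sum_j(v,s_j)=v^2$, inequality \eqref{eq:count} forces $\dim N(u)>(v,u)$ for one of the classes $u=s_j$. By \eqref{eq:hodge} and Lemma \ref{lem:dim}, this is only possible if $u^2=0$, $(v,u)=1$ and $\pi^*(u)$ is divisible by $2$.

Now $v$ and $u$ span a unimodular lattice of rank two, which must be all of $H_{\alpha_0}$. Write $s_j=a_jv+b_ju$, so that $a_j=(s_j,u)$ and $\sum_ja_j=1$. Between simple objects of different classes only $\Ext^1$ can be nonzero, by \eqref{eq:serre}. Together with $u^2=0$, this shows that all $a_j\ge0$. After renumbering, we have
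\[
s_0=v-ku,\qquad s_j=b_ju\quad(1\le j\le m),\qquad k=b_1+\dots+b_m.
\]
Here $b_1,\dots,b_m>0$, because $(\beta,s_j)$ and $(\beta,u)$ are positive. In particular $m\le k$.

As $\pi^*(v)$ is primitive, $\pi^*(s_0)$ is not divisible by $2$. Lemma \ref{lem:dim} turns \eqref{eq:count} into
\[
v^2+1\le(v^2-2k+1)+2m.
\]
Hence $m=k$ and $s_1=\dots=s_k=u$.

Finally, consider the locus in $N(s_0)\times N(u)^k$ of tuples $(T,U_1,\dots,U_k)$ with $U_l\cong U_j$ or $U_l\cong U_j\otimes\omega_Y$ for some $j\ne l$. It has dimension at most $v^2-1$. Since $g$ is generically finite and $\dim B=v^2+1$, we can shrink $B$ so that $g(B)$ avoids it. Then $\Ext^*(U_j,U_l)=0$ for $j\ne l$, by \eqref{eq:serre} and $u^2=0$.
\end{proof}

\subsection{The birational map}

\begin{lem}
\label{lem:unique}
Let $\sigma$ be nearby. Every star is the collection of factors of exactly one object of $M_\sigma(v)$. For a family of stars over a smooth variety $B$, these objects form a family over a dense open subset of $B$.
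\end{lem}

\begin{proof}
For $k=0$ this is Lemma \ref{lem:local}, so let $k\ge1$. Put $U=\bigoplus_jU_j$. We have $(v(T),u)=1$, so $v(T)\ne u$. Thus $\Ext^*(T,U_j)$ and $\Ext^*(U_j,T)$ are one-dimensional and concentrated in degree $1$. Let $\beta+i\alpha$ be the central charge of $\sigma$. Since $u\notin\Z v=H_\alpha$, we have $(\alpha,u)\ne0$.

Suppose that $(\alpha,u)<0$, and let $E\in\cA$ have the given factors. A nonzero proper subobject of $E$ has class $v-lu$ or $lu$ with $l>0$, according to whether or not $T$ is among its factors. By Lemma \ref{lem:local}, $E$ is $\sigma$-stable exactly when the first kind does not occur, that is, when $\Hom(E,U_j)=0$ for all $j$. In that case $T$ is a quotient of $E$. The kernel is $U$, since there are no extensions between distinct $U_j$. So we have an exact sequence
\[
0\longrightarrow U\longrightarrow E\longrightarrow T\longrightarrow0.
\]
For any such extension, $\Hom(E,U_j)$ vanishes if and only if the $j$-th coordinate of its class in $\bigoplus_j\Ext^1(T,U_j)\cong\C^k$ is nonzero. The classes with all coordinates nonzero form a single orbit of $\operatorname{Aut}(U)=(\C^*)^k$. This proves existence and uniqueness. If $(\alpha,u)>0$, the same argument applies with all arrows reversed, and gives an extension $0\to T\to E\to U\to0$.

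In a family, the $k$ relevant groups $\Ext^1$ form line bundles on $B$. Trivializing them over an affine open subset gives the required family of extensions.
\end{proof}

\begin{thm}
\label{thm:main}
Let $Y$ be a generic Enriques surface, let $v\in\Hal(Y,\Z)$ have primitive pullback $\pi^*(v)$, and let $\sigma,\tau\in\St(Y)$ be generic. Then $M_\sigma(v,L)$ is birational to $M_\tau(v,L)$ for both determinants $L$. In particular, $M_\sigma(v)$ is birational to $M_\tau(v)$.
\end{thm}

\begin{proof}
If $v^2<-1$, all these spaces are empty. If $v^2=-1$, choose $E\in M_\sigma(v)$. Any $F\in M_\sigma(v)$ has $\chi(E,F)=1$, so it is isomorphic to $E$ or $E\otimes\omega_Y$ by Serre duality. The rank has the same parity as $v^2$, so these two objects have different determinants. Hence $M_\sigma(v,L)$ is a point for every generic $\sigma$.

Let $v^2\ge0$. By Lemma \ref{lem:alpha}, we must show that the spaces $M_\alpha$ with $\alpha\in C_1$ are all birational. As $C_2$ is connected and $C_1$ is dense in it, it suffices to show this for $\alpha$ in a neighborhood of each $\alpha_0\in C_2$. We may therefore assume that $\sigma$ and $\tau$ are both nearby, for the stability condition $\sigma_0$ chosen above.

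By Lemma \ref{lem:unique}, having the same factors defines a bijection $\varphi$ between the objects of $M_\sigma(v)$ and those of $M_\tau(v)$ whose factors form a star. It preserves determinants. Let $W$ be a component of $M_\sigma(v,L)$, and take $f\colon B\to W$ as in Proposition \ref{prop:star}. After shrinking $B$, the map
\[
f'=\varphi\circ f\colon B\longrightarrow M_\tau(v,L)
\]
is a morphism, again by Lemma \ref{lem:unique}. The image of $(f,f')$ contains a variety of dimension $v^2+1$, which projects injectively to both $W$ and $M_\tau(v,L)$. Both targets have pure dimension $v^2+1$, and in characteristic zero an injective dominant morphism of varieties is birational. So $\varphi$ restricts to an isomorphism from a dense open subset of $W$ onto a dense open subset of a component $W'$ of $M_\tau(v,L)$.

Since $\varphi$ is injective, distinct components $W$ give distinct components $W'$. Exchanging $\sigma$ and $\tau$ shows that the two spaces have equally many components. Hence every component of $M_\tau(v,L)$ occurs, and $\varphi$ is the required birational map.
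\end{proof}

\end{document}
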